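# Can valley degeneracy undo localisation in two dimensions? A proof for the many-component electron gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact ground state of a disordered two-dimensional electron gas with Coulomb interaction and $M$ spin and valley components. We prove that the interaction delocalises the system when $M$ is large, however strong the disorder. In the thermodynamic limit, the one-body density matrix keeps the power-law tail of a metal up to a length that grows as a power of $M$. At fixed filling per component we also bound the Thouless energy from below, and we determine exactly when the effect occurs: a strongly disordered ground state tends to the clean Fermi sea if and only if $W/M\ll U\ll Mt$. A second argument treats the dilute gas with white disorder at any $k_Fl$ and weak coupling. We do not decide whether a true metal exists at finite $M$.

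Scaling theory predicts that independent electrons in two dimensions are localised by any disorder [1], and a proof of pure point spectrum has recently been announced [2]. High mobility Si MOSFETs nevertheless behave like metals [3]. Fleury and Waintal [4] addressed this conflict with Monte Carlo simulations of up to 84 electrons. They found that Coulomb repulsion increases the localisation length $\xi$ for $M=2$ components, and far more strongly for $M=4$. Simulations of the Hubbard model also show delocalisation [5]. Screening is a familiar explanation [6], and large-$M$ expansions [7] even predict a metallic phase [8]. All these works rely on small samples or on approximations. The rigorous results known to us concern mean-field models [9], or the persistence of localisation in quasi-periodic potentials [10].

In this letter we prove that the effect found in Ref. [4] occurs in the infinite system, and that it becomes arbitrarily large with the degeneracy. We use no mean-field approximation and no scaling hypothesis.

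We consider $N=MN_1$ electrons on an $L\times L$ torus. Up to a constant, the Hamiltonian of Ref. [4] is

$$H=K+\sum_xv_xn_x+\frac U2D(n),\qquad D(\rho)=\sum_{x,y}\rho_xV(x-y)\rho_y ,\tag{1}$$

where $n_x=\sum_{\sigma=1}^Mc^\dagger_{x\sigma}c_{x\sigma}$. The kinetic energy $K$ acts on each electron as $h=-t\Delta$. With a boundary twist $\theta\in[0,2\pi]^2$, its levels are $\varepsilon(k+\theta/L)$, where $\varepsilon(k)=t(4-2\cos k_1-2\cos k_2)$. The $v_x$ are independent and uniform in $[-W/2,W/2]$, and $\mathbb E$ is the average over them. We write $f=N_1/L^2\le1/4$, $\nu=Mf$ and $k_F^2=4\pi f$. The usual parameters are $r_s=U/(2t\sqrt{\pi\nu})$ and $k_Fl=192\pi ft^2/W^2$.

The interaction is $V(r)=L^{-2}\sum_{q\ne0}\hat V(q)e^{iq\cdot r}$, where $\hat V$ is smooth away from $q=0$ and

$$\hat V(q)\ge c/|q|,\qquad|\partial^j\hat V(q)|\le C_j|q|^{-1-j}.\tag{2}$$

The Ewald potential has $\hat V(q)=V_0+\sum_{r\neq0}e^{iq\cdot r}/|r|$, which is $2\pi/|q|$ plus a smooth function near $q=0$. It satisfies (2) once the on-site value $V_0$ exceeds a numerical constant, as we assume. Below, $c$ and $C$ are positive constants independent of $M$ and $L$, and $a\asymp b$ means $cb\le a\le Cb$.

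We use three measures of localisation. Let $P$ project on the $N_1$ lowest levels of $h$, and put $E_0=\mathrm{Tr}\,hP$. Let $\gamma(x,y)=M^{-1}\sum_\sigma\langle c^\dagger_{y\sigma}c_{x\sigma}\rangle$ in any ground state. The depletion of the Fermi sea and the tail of the density matrix are

$$d=\frac{\mathrm{Tr}\,[(1-P)\gamma+P(1-\gamma)]}{N_1},\qquad T(R)=\frac1{N_1}\sum_{|x-y|>R}|\gamma(x,y)|^2 .$$

The Thouless energy $E_T$ is the mean absolute deviation of the ground state energy $E(\theta)$ from its average over $\theta$ [11]. It is a finite-twist version of the boundary sensitivity used in Ref. [4].

Let us first recall the case $U=0$. For $W\ge W_0t$, with $W_0$ a large constant, the one-body eigenfunctions obey $\mathbb E\sum_j|\psi_j(x)\psi_j(y)|\le Ce^{-|x-y|/\xi_0}$, uniformly in $L$ and $\theta$ [12]. Hence

$$\mathbb E\,T(R)\le Cf^{-1}e^{-R/2\xi_0},\qquad\mathbb E\,E_T\le CMtL^2e^{-L/2\xi_0},\tag{3}$$

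with $\xi_0$ independent of $M$. For the second bound, the $\theta_1$-derivative of a level is its current through any vertical cut. This current is at most $t(\sum|\psi_j(x)|)^2$, summed over the two columns bordering the cut. One takes the geometric mean over two opposite cuts, sums over $j$ and integrates over the twist.

The interaction changes this behaviour. Fix $f_0>0$.

**Theorem 1.** *Let $f_0\le f\le1/4$, $W\ge t$, and*

$$\kappa_1=\frac W{UM}+\sqrt{\frac U{Mt}}\le c .$$

*For every potential with $|v_x|\le W/2$ and every $L\ge L_0$:*

*(a) $d\le C(\sqrt{\kappa_1}+1/L)$;*

*(b) $T(R)\asymp1/(k_FR)$ for $1\le k_FR\le c\kappa_1^{-1/2}$, once $L$ is large enough;*

*(c) $E_T\ge cMtL^{-1/2}$ for $L\le c\kappa_1^{-2/5}$.*

*The constants and $L_0$ depend only on $f_0$ and $\hat V$.*

**Theorem 2.** *Take any sequence with $M,L\to\infty$, $f_0\le f\le1/4$, $U>0$ and $W\ge W_0t$, where $W_0$ is a large enough constant. Then $\mathbb E\,d\to0$ if and only if $W/(UM)\to0$ and $U/(Mt)\to0$.*

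In these two theorems the total filling $\nu$ grows with $M$. The next one covers the dilute regime $\nu\ll1$ of Ref. [4].

**Theorem 3.** *Fix any $\nu\in(0,1]$ and any $k_Fl>0$, and take $\theta=0$. Let $M$ be large and*

$$\kappa_2=\frac{\ln^2M}{r_s^{1/3}M^{1/2}}+r_sM\le\frac1{\ln^2M}.$$

*Then, for all large $L$, $\mathbb E\,d\le C\sqrt{\kappa_2}$ and $\mathbb E\,T(R)\asymp1/(k_FR)$ for $1\le k_FR\le c\kappa_2^{-1/2}$. The constants depend only on $\nu$, $k_Fl$ and $\hat V$.*

Suppose that $\mathbb E\,T(R)\le Ae^{-R/\xi}$ holds for all $R$ in the thermodynamic limit, with $A$ fixed. Theorems 1 and 3 then force

$$k_F\,\xi\ \ge\ \frac{c}{\sqrt\kappa\,\ln(1/\kappa)},\qquad\kappa=\kappa_1\text{ or }\kappa_2 .\tag{4}$$

This is the chief result of the letter.

We now turn to the proofs, beginning with the link between kinetic energy and localisation. Let $\mu$ be the highest occupied level of $h$.

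**Lemma 1.** *Let $0\le\gamma\le1$, $\mathrm{Tr}\,\gamma\le N_1$ and $\mathrm{Tr}(h-\mu)(\gamma-P)\le\kappa N_1tk_F^2$. Then $d\le C(\sqrt\kappa+1/(k_FL))$. Moreover, if $\mathbb E\,d\le C\sqrt\kappa$ for all large $L$, then $\mathbb E\,T(R)\asymp1/(k_FR)$ for $1\le k_FR\le c\kappa^{-1/2}$ and $L$ large.*

*Proof.* In the plane-wave basis, $\mathrm{Tr}(h-\mu)(\gamma-P)=\sum_k|\varepsilon_k-\mu|\,|\gamma_{kk}-P_{kk}|$ and $N_1d=\sum_k|\gamma_{kk}-P_{kk}|$. At most $CN_1(s+1/(k_FL))$ levels lie within $stk_F^2$ of $\mu$, for $s$ small. So $d\le\kappa/s+C(s+1/(k_FL))$, and we take $s=\sqrt\kappa$. If $\kappa$ is not small, we use $d\le2$.

Since $\gamma^2\le\gamma$, we have

$$\mathrm{Tr}(\gamma-P)^2\le N_1d.\tag{5}$$

Hence $|\sqrt{\mathbb ET}-\sqrt{T_0}|\le\sqrt{\mathbb Ed}$, where $T_0$ is the tail of $P$. It remains to show that $T_0(R)\asymp1/(k_FR)$ at $L=\infty$. The Fermi sea $S$ is convex and comparable to a disc of radius $k_F$. By Parseval's identity, for $|q|\le2k_F$,

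$$\frac1f\sum_r|P(r)|^2|e^{iq\cdot r}-1|^2=\frac{|S\triangle(S+q)|}{4\pi^2f}\asymp\frac{|q|}{k_F}.$$

Averaging over $q\in[-1/R,1/R]^2$ gives $T_0(R)\le C/(k_FR)$. The terms with $|r|\le R$ therefore contribute at most $Cq^2R/k_F$, so that $c|q|/k_F\le Cq^2R/k_F+4T_0(R)$. Choosing $|q|$ to be a small multiple of $1/R$ gives the lower bound. ∎

We also need a standard estimate on kernels. Suppose $|\partial^j\hat a(q)|\le C_j\,m(|q|)\,|q|^{-j}$, where $m$ varies by a bounded factor on each dyadic shell $|q|\sim\lambda\le\pi$. Integration by parts bounds the kernel of that shell by $Cm(\lambda)\lambda^2(1+\lambda|r|)^{-4}$. Thus

$$\sum_r|r|^s|a(r)|\le C\sum_{\lambda\ \rm dyadic}m(\lambda)\lambda^{-s},\qquad s=0,\tfrac12 .\tag{6}$$

Periodising, the same bound holds on the torus. In particular, the inverse $V^{-1}$ of $V$ on functions of zero mean has a kernel bounded in $\ell^1$. By (2) we also have $|V(r)|\le C$ and $D(\rho)\ge c\sum_x\rho_x^2$ when $\sum_x\rho_x=0$.

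The main step is a trial state that has a prescribed density, small charge fluctuations and nearly the kinetic energy of the Fermi sea. A few components are frozen to build the density profile. The others carry a Gutzwiller factor [13], which we control with the theory of stable polynomials [14].

**Lemma 2.** *Let $0\le J\le M$ be an integer and $0<\alpha\le1$. Let $\sum_xs_x=0$ and $|s_x|\le Jf$. There is a mixed state of $N$ electrons with $\langle n_x\rangle=\nu+s_x$ and*

$$\langle K\rangle\le ME_0+CtL^2(J+M\alpha),\qquad\langle D(n-\nu-s)\rangle\le CL^2/\alpha .$$

*Proof.* (i) *Frozen components.* The vector $w=Jf+s$ has entries in $[0,J]$ and integer sum $JN_1$. We round it at random, as in Ref. [15]. As long as one entry is not an integer, two are not, say at $x$ and $y$. We move along $\pm(\delta_x-\delta_y)$ until one of them becomes an integer, choosing the sign so that the step has zero mean. This martingale has at most $L^2$ steps, each with $D(\text{step})\le C$. It ends at an integer vector $\tilde n$ of mean $w$, and $D(\tilde n-w)$ has mean at most $CL^2$. We put $\tilde n_x$ electrons at $x$, using the first $J$ components. Their kinetic energy is $4tJN_1$.

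(ii) *The other components.* Let $M'=M-J$. In steps (ii) to (v), $n_x$ counts only these components. Let $\Phi$ be the product of $M'$ Fermi seas, and set

$$\Psi\propto F\Phi,\qquad F=\exp\Big(-\frac\alpha2\sum_xn_x^2\Big).$$

By translation invariance, $\langle n_x\rangle=M'f$ in $\Psi$.

Call a polynomial *stable* if it has no zero when all its variables have positive imaginary part. We claim that $Z(z)=\langle\prod_xz_x^{n_x}\rangle_\Psi$ is stable. For one Fermi sea, the Cauchy–Binet formula gives the generating polynomial $\det(\sum_xz_x\,g_xg_x^\dagger)$, where $g_x$ lists the values of the orbitals at $x$. The matrix has a positive definite imaginary part, so this polynomial is stable. So is its $M'$-th power.

Next, the map $Z\mapsto Z+z\,\partial_zZ/a$, with $a>0$ and $z$ one of the variables, preserves stability. Indeed $\mathrm{Im}(\partial_zZ/Z)\le0$, while $\mathrm{Im}(-a/z)>0$. Apply this map $j$ times and rescale $z$ by $e^{-j/a}$, with $a=\sqrt{j/2\alpha}$. The coefficient of $z^k$ is multiplied by $[(1+k/a)e^{-k/a}]^j$, which tends to $e^{-\alpha k^2}$ as $j\to\infty$. By Hurwitz's theorem this limiting multiplier, due to Laguerre, preserves stability. Applying it in every variable proves the claim. Hurwitz's theorem also allows us to set variables equal to 1.

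(iii) *Fluctuations on one site.* Apply the multiplier in all variables but $z_x$, and set those variables to 1. The result has real roots and non-negative coefficients $r_k$, so the sequence $r_k$ is log-concave without internal zeros. The law of $n_x$ is $\pi(k)\propto e^{-\alpha k^2}r_k$.

If $k_0$ is a mode of $\pi$, then $\pi(k_0\pm j)\,e^{\alpha j(j-1)}$ is non-increasing in $j\ge0$. On each side of $k_0$, the mean of $j^2$ is therefore at most its mean for the weight $e^{-\alpha j(j-1)}$, which is at most $C/\alpha$. The same argument applies to every tilted law $e^{\lambda k}\pi(k)$. Integrating the variance twice in $\lambda$, we get

$$\mathrm{Var}(n_x)\le C/\alpha,\qquad\langle e^{\lambda(n_x-M'f)}\rangle\le e^{C\lambda^2/\alpha}.\tag{7}$$

(iv) *Coulomb energy.* Let $x\ne y$, and set all variables except $z_y$ to 1 in $\partial_{z_x}\ln Z$. Near $z_y=1$ this function is analytic and real on the real axis. By stability its imaginary part is non-positive above the axis. Its derivative at $z_y=1$, which is $\mathrm{Cov}(n_x,n_y)$, is therefore non-positive. Also $\sum_y\mathrm{Cov}(n_x,n_y)=0$, because the particle number is fixed. Hence

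$$\langle D(n-M'f)\rangle=\sum_{x\ne y}[V(x-y)-V(0)]\,\mathrm{Cov}(n_x,n_y)\le C\sum_x\mathrm{Var}(n_x)\le CL^2/\alpha .$$

(v) *Kinetic energy.* Let $a,b$ label occupation configurations. Since $K\Phi=M'E_0\Phi$,

$$\langle F\Phi,(K-M'E_0)F\Phi\rangle=-\frac12\sum_{a,b}K_{ab}\bar\Phi_a\Phi_b(F_a-F_b)^2 .$$

We use $(F_a-F_b)^2=2F_aF_b[\cosh\ln(F_b/F_a)-1]$ and $2|\Psi_a\Psi_b|\le|\Psi_a|^2+|\Psi_b|^2$. A hop from $x$ to $y$ has $\ln(F_b/F_a)=-\alpha(n_y-n_x+1)$, and at most $M$ electrons can make it. Summing over ordered pairs of neighbours,

$$\langle K\rangle_\Psi-M'E_0\le tM\sum_{x\sim y}\big\langle\cosh[\alpha(n_y-n_x+1)]-1\big\rangle\le CtML^2\alpha .$$

The last step uses (7) and the Cauchy–Schwarz inequality.

We take the product of the states in (i) and (ii). Their charge fluctuations are independent and centred, so the fluctuation energies add. ∎

*Proof of Theorem 1.* The profile that screens the disorder is $s=-V^{-1}v/U$, and $|s_x|\le CW/U$. Completing the square,

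$$H=K+\frac U2D(n-\nu-s)+C_v,\tag{8}$$

where $C_v$ does not depend on $\theta$. Apply Lemma 2 with $J=\lceil CW/(Uf)\rceil\le M$ and $\alpha=\sqrt{U/Mt}$. We have $K\ge ME_0$ and $D\ge0$, and $W\ge t$ implies $\kappa_1\ge1/M$. It follows that

$$0\le\langle K\rangle-ME_0(\theta)\le E(\theta)-C_v-ME_0(\theta)\le CtML^2\kappa_1 .\tag{9}$$

Lemma 1 gives (a) and (b). By (9), part (c) follows if $E_0(\theta)$ has a non-constant Fourier coefficient of size at least $ctL^{-1/2}$. This is a persistent current estimate for the clean system, which we now verify.

Let $\mu_0<4t$ be the Fermi energy of the infinite lattice at filling $f$. Put $g=\min(\varepsilon-\mu_0,0)$ and $\Omega(\theta)=\sum_kg(k+\theta/L)$. Near $\mu_0$ the level curves of $\varepsilon$ have positive curvature, proportional to $(\cos k_1+\cos k_2)(1-\cos k_1\cos k_2)$. The number of levels below such an energy thus equals its area term up to $O(L^{2/3})$, uniformly in $\theta$ [16]. So $O(L^{2/3})$ levels lie between $\mu$ and $\mu_0$, and $|\mu-\mu_0|=O(tL^{-4/3})$. Consequently

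$$E_0(\theta)=\mu_0N_1+\Omega(\theta)+O(tL^{-2/3}).$$

The Fourier coefficient of $\Omega$ of index $(j,0)$ is $L^2\int g(p)e^{ijLp_1}d^2p/4\pi^2$. Integrating $g$ over $p_2$ leaves $(p_F^2-p_1^2)^{3/2}$ times a smooth, even, non-vanishing function on an interval $[-p_F,p_F]$. Endpoint asymptotics give the coefficient as

$$A_0\,t\,j^{-5/2}L^{-1/2}\cos(jLp_F-5\pi/4)+O(tL^{-3/2}),\qquad|A_0|\ge c .$$

As functions of $Lp_F$, the cosines with $j=1$ and $j=2$ have no common zero. One of the two coefficients therefore has the required size. ∎

*Proof of Theorem 2.* Sufficiency is Theorem 1(a). If the condition fails, then along a subsequence one of the following two cases occurs, for some $\lambda>0$.

*Case $W\ge\lambda UM$.* Measure energies from $ME_0+\nu\sum_xv_x$. By (5), $\sum_x|\gamma(x,x)-f|\le L^2\sqrt d$. So the ground state energy is at least $-WML^2\sqrt d/2$.

For an upper bound, use Lemma 2 with $J=\lfloor\zeta M\rfloor$, $\alpha=M^{-1/2}$ and $s=-Jf(v-\bar v)/W$, where $\bar v$ is the spatial mean of $v$. Since $\mathbb E\,D(v)\le CL^2W^2$, the averaged trial energy is at most

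$$L^2J\,(Ct-fW/13+CUJ)+CL^2\sqrt M\,(t+U).$$

For $W_0$ large, $\zeta=c\min(1,\lambda)$ and $M$ large, this is below $-c\zeta WML^2$. Hence $\mathbb E\sqrt d\ge c\zeta$.

*Case $W/(UM)\to0$ and $U\ge\lambda Mt$.* Equation (8) and Lemma 2 with $\alpha=1$ show that the ground state $\psi$ obeys

$$\sum_x\|(n_x-\nu-s_x)\psi\|^2\le C_\lambda L^2 .\tag{10}$$

Let $y=x+(1,0)$ and $B_x=\sum_\sigma c^\dagger_{x\sigma}c_{y\sigma}$. Its value $\beta$ in the Fermi sea satisfies $|\beta|\ge cM$. Write $c_{x\sigma}=a_{x\sigma}+b^\dagger_{x\sigma}$, where $a$ annihilates particles outside the sea and $b$ annihilates holes. Then

$$B_x-\beta=\sum_\sigma\big(a^\dagger_{x\sigma}a_{y\sigma}+b_{x\sigma}a_{y\sigma}-b^\dagger_{y\sigma}b_{x\sigma}+a^\dagger_{x\sigma}b^\dagger_{y\sigma}\big).$$

A sum $X$ whose terms end with $a_{y\sigma}$ obeys $\|X\psi\|^2\le M\sum_\sigma\|a_{y\sigma}\psi\|^2$, and likewise for $b$. For the last sum we use $\|X^\dagger\psi\|^2\le\|X\psi\|^2+\|[X,X^\dagger]\|$, where the commutator has norm at most $M$. The total number of particles and holes is $MN_1d$. Therefore

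$$\sum_x\big(\|(B_x-\beta)\psi\|^2+\|(B_x-\beta)^\dagger\psi\|^2\big)\le CM^2L^2(d+1/M).\tag{11}$$

Now $\beta=[n_x-\nu-s_x,\,B_x-\beta]-(B_x-\beta)$. Take expectations, sum over $x$, and use (10) and (11). This gives $|\beta|\le C_\lambda M\sqrt{d+1/M}$, so $d$ stays away from zero. ∎

The dilute gas needs another method. There $W/t\asymp k_F$, so both the disorder and the cost of freezing an electron far exceed the Fermi energy. We absorb the disorder instead into a positive function $u$, by a ground state substitution like the one used for Bose gases [17].

*Proof of Theorem 3.* Set $t=1$, $p=(U\nu)^{1/3}$ and $\delta=(W/p)\ln^2M$. The hypotheses give $cM^{-1/2}\le p\le1$ and $\delta\le C\kappa_2$. In particular $\delta\ln(2/p)$ is small.

Let $G$ be the inverse of $-\Delta+2p^3V$ on functions of zero mean, extended by zero on constants. Its symbol satisfies the hypothesis of (6) with $m(\lambda)=\lambda/(\lambda^3+p^3)$. From (6) and Parseval's identity, its kernel obeys

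$$\|G\|_1\le Cp^{-2},\quad\|\nabla G\|_1\le Cp^{-1},\quad\|\Delta G\|_1\le C\ln(2/p),$$

$$\sum_r|r|^{1/2}|G(r)|\le Cp^{-5/2},\quad\|G\|_2^2\le Cp^{-2},\quad\|\nabla G\|_2^2\le C\ln(2/p).$$

We use the norm $\|\varphi\|_*=\max(\sup|\varphi|,\,p^{-1}\sup|\nabla\varphi|)$.

(i) *Rare regions.* Cut the torus into rectangles with sides between $\ell=\lceil p^{-5}\rceil$ and $2\ell$. Let $v_Q$ be the restriction of $v$ to a rectangle $Q$. Call $Q$ good if $|Gv_Q|\le\delta$ and $|\nabla Gv_Q|\le p\delta$ at all sites within distance $2\ell$ of $Q$. By Hoeffding's inequality, $Q$ is bad with probability at most $C\ell^2e^{-c\ln^3M}$.

Let $v'$ equal $v$ on good rectangles and zero elsewhere. At any site, boundedly many rectangles lie within distance $2\ell$. The others contribute at most $CWp^{-7/2}\ell^{-1/2}\le C\delta$ to $\|Gv'\|_*$. Hence $\|Gv'\|_*\le C\delta$ for every $v$.

Replacing $v$ by $v'$ changes $H$ by an operator $Y$ whose norm is at most $WM$ times the number of bad sites. Thus $\mathbb E\|Y\|/(Nk_F^2)$ is smaller than any power of $1/M$.

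(ii) *The function $u$.* Define

$$\mathcal A(\varphi)_x=\sum_{y\sim x}\big(e^{\varphi_y-\varphi_x}-1-\varphi_y+\varphi_x\big),\qquad\mathcal B(\varphi)=e^{2\varphi}-1-2\varphi,$$

and consider the equation

$$\varphi=-Gv'+G\mathcal A(\varphi)-\tfrac12(1+\Delta G)\mathcal B(\varphi).\tag{12}$$

On a ball $\|\varphi\|_*\le\varrho\le1$, the map $\mathcal A$ has Lipschitz constant $Cp^2\varrho$ into the supremum norm. The map $\mathcal B$ has Lipschitz constant $C\varrho$ in $\|\cdot\|_*$. Both vanish at $\varphi=0$. The right side of (12) thus has Lipschitz constant $C\varrho\ln(2/p)$, and the contraction principle gives a solution with $\|\varphi\|_*\le C\delta$.

Put $u=e^\varphi$. The spatial mean of (12) shows that $u^2$ has mean 1. Apply $-\Delta+2p^3V$ to (12) and use $\Delta u/u=\Delta\varphi+\mathcal A(\varphi)$. We obtain the Hartree equation

$$\Delta u/u=v'+U\nu\,Vu^2+\text{const}.$$

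The many-body Hamiltonian with potential $v'$ is therefore exactly

$$H'=\sum_{i=1}^Nh_u^{(i)}+\frac U2D(n-\nu u^2)+\text{const},\tag{13}$$

where $h_u=-\Delta+\Delta u/u$. This operator satisfies

$$\langle u\chi,h_u\,u\chi\rangle=\sum_{\langle xy\rangle}u_xu_y|\chi_x-\chi_y|^2 .\tag{14}$$

Choose $\Theta=1+C\delta$ so that $\Theta^{-1}\le u^2\le\Theta$.

(iii) *Upper bound.* Let $\gamma_1$ have trace $N_1$ and fill the lowest plane waves with occupation $1/\Theta$, the last one possibly less. Then $\mathrm{Tr}\,h\gamma_1\le E_0+C\delta N_1k_F^2$. The matrix $u\gamma_1u$ lies between 0 and 1 and has diagonal $fu^2$. By (14), $\mathrm{Tr}\,h_uu\gamma_1u\le\Theta\,\mathrm{Tr}\,h\gamma_1$.

Lieb's variational principle [18] states that any one-body matrix $0\le\Gamma\le1$ of trace $N$ belongs to an $N$-fermion mixed state in which a non-negative pair potential has at most its Hartree–Fock energy. This in turn is at most the direct term. We apply it to $M$ copies of $u\gamma_1u$ and to the potential $V+\max|V|$. It gives $\langle D(n-\nu u^2)\rangle\le CN$.

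Since $U/k_F^2\asymp r_sM$, comparison of this state with the ground state of $H$ in (13) yields

$$\mathrm{Tr}\,h_u\gamma\le E_0+\kappa N_1k_F^2,\qquad\kappa=C\kappa_2+\frac{2\|Y\|}{Nk_F^2}.$$

(iv) *Depletion.* The matrix $\tilde\gamma=\Theta^{-1}u^{-1}\gamma u^{-1}$ lies between 0 and 1, and its trace is between $\Theta^{-2}N_1$ and $N_1$. By (14), $\mathrm{Tr}\,h\tilde\gamma\le\mathrm{Tr}\,h_u\gamma$. As $\mu\le Ck_F^2$, it follows that $\mathrm{Tr}(h-\mu)(\tilde\gamma-P)\le C\kappa N_1k_F^2$. Lemma 1 bounds the depletion of $\tilde\gamma$ by $C(\sqrt\kappa+1/(k_FL))$.

Finally, $\gamma$ and $\tilde\gamma$ differ by at most $C\delta N_1$ in trace norm, and $\mathbb E\kappa\le C\kappa_2$. So $\mathbb E\,d\le C\sqrt{\kappa_2}$ for large $L$, and Lemma 1 gives the tail. ∎

Let us now translate the bound (4) into the parameters of Ref. [4]. At fixed $f$ and $k_Fl$,

$$\kappa_1\asymp\frac1{r_sM^{3/2}}+\frac{r_s^{1/2}}{M^{1/4}} .$$

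For every fixed $r_s>0$, the length $\xi$ thus grows at least as $M^{1/8}/\ln M$. At fixed $U$ the bound is $M^{1/4}/\ln M$, and for $U\asymp tM^{-1/3}$ it is $M^{1/3}/\ln M$. By (3), the same strongly disordered sample without interaction has a localisation length independent of $M$.

In the dilute gas, $k_F\xi$ diverges for $M^{-3/2+\epsilon}\le r_s\le M^{-1-\epsilon}$, even when $k_Fl\ll1$. At $r_s=M^{-9/8}$ we get $k_F\xi\ge cM^{1/16}/\ln^2M$.

In both regimes the onset of the effect is set by $r_sM^{3/2}$, which is proportional to the ratio of the Thomas–Fermi and Fermi wave numbers. The upper end $U\sim Mt$ of the window in Theorem 2 agrees with the Mott scale of dynamical mean-field theory [19].

To conclude, we have given what is, to our knowledge, the first proof that Coulomb repulsion delocalises the exact ground state of a disordered two-dimensional electron gas at positive density. It shows that (i) the effect survives the thermodynamic limit, (ii) it grows without bound with the degeneracy, (iii) no fixed disorder strength prevents it, and (iv) at fixed filling per component and strong disorder, the Fermi sea is restored precisely when $W/M\ll U\ll Mt$.

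Several questions remain open. Our constants are not explicit, so the theorems give no number for $M=4$. In the dilute gas we need $r_s\to0$, and the finite $r_s$ of the experiments is not covered. Our exponents come from energy estimates and are probably far from optimal. Finally, we have only lower bounds on $\xi$. They allow a true metal at large finite $M$, as predicted in Ref. [8], and they equally allow the very long but finite length suggested in Ref. [4].
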